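\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\vtet}{v_{\rm tet}}
\newcommand{\voct}{v_{\rm oct}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Semi-regular alternating links from vertical prisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complement of a semi-regular alternating link in the thickened torus is a union of regular ideal bipyramids. We give a short, self-contained proof of this theorem and of the volume formulas of Champanerkar, Kofman and Purcell. The bipyramids are the vertical prisms over the faces of the diagram. Because each edge of a regular bipyramid lies in a mirror plane, they form a complete hyperbolic manifold as soon as their angles add up correctly. The proof uses no checkerboard polyhedra, angle structures or volume maximization.
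\end{abstract}

\maketitle

\section{Introduction}

Menasco determined which alternating links in $S^3$ are hyperbolic \cite{Men84}, and described a decomposition of their complements into two checkerboard polyhedra \cite{Men83}. The diagram seldom reveals the metric itself. Aitchison and Reeves \cite{AR} found that it does for certain links built from Archimedean solids.

The thickened torus $T^2\times I$ contains many more examples. These are the \emph{semi-regular} links, whose diagrams come from periodic tilings of the plane by regular polygons. Champanerkar, Kofman and Purcell \cite[Theorem~3.5]{CKP} proved that the complement of such a link consists of one regular ideal bipyramid for each tile, and they derived exact volume formulas. Adams, Calderon and Mayer \cite[Theorem~4.4]{ACM} found the same hyperbolic structure independently.

Both papers start from a toroidal version of Menasco's decomposition, in which two pieces are glued with a twist on every face, and cone its faces to obtain bipyramids. In \cite{CKP}, the bipyramids are triangulated and given an angle structure, which is shown to maximize volume. The theorem of Casson and Rivin \cite{Rivin,FG} then provides the complete metric. The construction in \cite{ACM} is direct, and is the closest earlier work to ours. It describes the bipyramids by cutting them into tetrahedral wedges, and it also covers spherical and hyperbolic tilings, which we do not treat. (For this part of \cite{ACM} we follow the accounts in \cite{KK,FKK}.)

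In this paper we reprove all three parts of \cite[Theorem~3.5]{CKP}, bigons included, using only elementary topology and the geometry of an ideal triangle. See Theorem~\ref{Thm:main}. The bipyramids and their angles are the same as in \cite{CKP,ACM}. What we contribute is a shorter route to them, which has three ingredients.

\subsubsection*{Prisms.}
We cut once, along the vertical walls over the diagram. The pieces are already bipyramids, and all of their edges lie on the vertical lines through the crossings. So one sees at once which edges are identified, and we need to know nothing else about the gluing. Adams \cite[Section~4]{Adams} remarked that his face-centered bipyramids in $S^3$ can be obtained by cutting along the cones from the link to two points, and that those over bigons are flat. We take this remark as our starting point, and prove it in the form we need. See Theorem~\ref{Thm:prisms} and Lemma~\ref{Lem:bigons}.

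\subsubsection*{Mirrors.}
Every edge of a regular bipyramid lies in a plane of symmetry. This one fact rules out shearing, gives completeness, and determines the dihedral angles, with no subdivision and no shape parameters. The use of matching horoballs is the familiar argument for gluings of regular ideal tetrahedra or octahedra; see \cite{Thurston,Purcell}. All that is left to check is that four angles with sum $2\pi$ have supplements with sum $2\pi$, and three angles with sum $2\pi$ have supplements with sum $\pi$. See Lemma~\ref{Lem:mirror}.

\subsubsection*{Tiles.}
The volume formulas require the list of polygons that can occur. In \cite[Lemma~3.3]{CKP} this comes from the 21 vertex types of Gr\"unbaum and Shephard \cite{GS} and a case analysis. We use instead the classical parity argument for odd polygons, as in \cite{GS}, and one angle estimate. See Lemma~\ref{Lem:tiles}.

\subsection{Organization}
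Section~\ref{sec:prisms} decomposes the link complement into prisms and removes those over bigons. Section~\ref{sec:semiregular} puts the hyperbolic metric on this decomposition, and computes volumes and cusp shapes.

\section{Prisms}\label{sec:prisms}

We identify the open interval $I$ with $\R$. Let $L\subset T^2\times\R$ be a link with an alternating diagram on $T^2$, and let $G$ be its $4$--valent projection graph. We assume that every face of $G$ is a disk with at least two sides. Write $M=(T^2\times\R)-L$.

Each edge of $G$ leads from an undercrossing to an overcrossing. We may therefore place $L$ in $G\times\R$ so that over each edge it is a straight \emph{segment}, rising from height $-1$ to height $1$. Over a crossing $v$, the link divides the line $\{v\}\times\R$ into three open intervals: the \emph{upper ray}, the \emph{crossing arc} and the \emph{lower ray}.

\begin{definition}
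For $n\geq2$, an \emph{$n$--bipyramid} is the suspension of an $n$--gon. It has $2n$ triangular faces, $n$ \emph{equatorial} edges, and $2n$ \emph{vertical} edges joining the equator to the two \emph{apexes}. Deleting the vertices gives an \emph{ideal} bipyramid.
\end{definition}

\begin{theorem}\label{Thm:prisms}
Cutting $M$ along $G\times\R$ gives one ideal $n$--bipyramid for each $n$--gon face of $G$. The edges of this decomposition are the rays and the crossing arcs. Each corner of a face at a crossing $v$ contributes one vertical edge to each ray over $v$, and one equatorial edge to the crossing arc over $v$.
\end{theorem}

\begin{figure}[h]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=.7]
\fill[gray!20] (2,-1)--(4,1)--(4,2.3)--(2,2.3)--cycle;
\foreach \x in {0,2,4,6}{
  \draw[dashed] (\x,1)--(\x,2.3) (\x,-1)--(\x,-2.3);
  \draw[blue,thick] (\x,-1)--(\x,1);}
\foreach \x in {0,2,4}{\draw[line width=2.2pt] (\x,-1)--(\x+2,1);}
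\node[below] at (2,-2.3) {$u$};
\node[below] at (4,-2.3) {$v$};
\node[right] at (6,1.7) {upper ray};
\node[right] at (6,0) {crossing arc};
\node[right] at (6,-1.7) {lower ray};
\end{tikzpicture}
\caption{The boundary of the prism over a triangle, slit along a vertical line and unrolled. The heavy segments lie in $L$. One face of the bipyramid is shaded.}
\label{Fig:sawtooth}
\end{figure}

\begin{proof}
Consider the wall over an edge of $G$ that leads from an undercrossing $u$ to an overcrossing $v$. The link cuts it into two disks, as in Figure~\ref{Fig:sawtooth}. One is bounded by the two upper rays and the crossing arc over $u$. The other is bounded by the two lower rays and the crossing arc over $v$. Thus each is a triangle with its vertices deleted.

Cutting along all the walls leaves, for each $n$--gon $f$, the prism $f\times\R$ with $n$ segments removed from its boundary. At a corner of $f$, one side belongs to the overstrand and the other to the understrand. Hence the segments are disjoint, and together with the $n$ crossing arcs they form a sawtooth curve around the prism.

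Shrink each segment to a point, and add one point at each end of the prism. This yields a ball, in which the sawtooth has become an equator whose edges are the crossing arcs. Each segment ends on exactly one upper ray and one lower ray, and these join it to the two added points. So the ball is an $n$--bipyramid, and deleting its vertices gives back the prism with $L$ removed.
\end{proof}

\subsection{Collapsing bigons}

\begin{definition}
Let $T_L$ be the graph on $T^2$ obtained from $G$ by collapsing each bigon to a single edge. Its faces are the other faces of $G$, and each keeps its number of sides.
\end{definition}

\begin{lemma}\label{Lem:bigons}
Suppose that at most one corner at each crossing belongs to a bigon. Then $M$ decomposes into ideal bipyramids, one $n$--bipyramid for each $n$--gon of $T_L$. The edges are as in Theorem~\ref{Thm:prisms}, except that the two crossing arcs of each bigon are merged into one edge.
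\end{lemma}

\begin{proof}
By hypothesis the closed bigons are embedded and disjoint, so the same holds for their bipyramids. Let $C$ be one of these. Its four vertical edges divide $\partial C$ into ideal quadrilaterals $Q$ and $Q'$, each with a crossing arc as a diagonal. Choose a homeomorphism $\phi\colon Q\to Q'$ that fixes the four vertical edges pointwise and takes diagonal to diagonal. Delete the interior of $C$, and glue $Q$ to $Q'$ by $\phi$. Doing this for every bigon gives the stated decomposition. It remains to see that the operation does not change $M$.

Push $Q$ slightly out of $C$, keeping its boundary fixed, to a quadrilateral $Q''$. Let $C''$ be the region between $Q$ and $Q''$. Both $C''$ and $C''\cup C$ are balls with four boundary points deleted. So the map that equals $\phi$ on $Q$ and the identity on $Q''$ extends, by coning, to a homeomorphism $C''\to C''\cup C$. Extend this by the identity over the rest of $M-\operatorname{int}C$. The result induces a homeomorphism from the glued space onto $M$.
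\end{proof}

\section{Semi-regular alternating links}\label{sec:semiregular}

\begin{definition}[\cite{CKP}]
The link $L$ is \emph{semi-regular} if the lift of $T_L$ to $\R^2$ is isomorphic, as a plane graph, to a biperiodic edge-to-edge tiling by convex regular polygons. The same name is used for the biperiodic link in $\R^3$ that covers $L$.
\end{definition}

Let $\theta_n=\pi-2\pi/n$ be the interior angle of a regular $n$--gon. If $L$ is semi-regular, and the faces at a vertex of $T_L$ have $n_1,\dots,n_k$ sides, then
\begin{equation}\label{eq:flat}
\theta_{n_1}+\dots+\theta_{n_k}=2\pi .
\end{equation}
Since $\theta_n<\pi$, we have $k\geq3$. Each bigon corner lowers the valence of a crossing by one, so Lemma~\ref{Lem:bigons} applies. Moreover, $k=3$ at the crossings on bigons and $k=4$ at all others.

The next lemma is needed only for the volume formulas.

\begin{lemma}\label{Lem:tiles}
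Consider an edge-to-edge tiling of the plane by convex regular polygons, in which every vertex has valence $3$ or $4$.
\begin{enumerate}
\item[(i)] Every tile has $3$, $4$, $6$, $8$ or $12$ sides.
\item[(ii)] If every vertex has valence $4$, then every tile has $3$, $4$ or $6$ sides, and each vertex meets as many triangles as hexagons.
\end{enumerate}
\end{lemma}

\begin{proof}
Equation~\eqref{eq:flat} says that $\sum1/n_i=1/2$ if $k=3$, and $\sum1/n_i=1$ if $k=4$. Up to order, the solutions with $k=4$ are
\begin{equation}\label{eq:types}
(3,3,4,12),\qquad(3,3,6,6),\qquad(3,4,4,6),\qquad(4,4,4,4).
\end{equation}
So an $n$--gon with $n\notin\{3,4,6,12\}$ has only $3$--valent vertices.

Part (i): Suppose $n$ is odd and some $n$--gon has only $3$--valent vertices. Its neighbors alternate between $a$--gons and $b$--gons, where $1/n+1/a+1/b=1/2$. Since $n$ is odd, $a=b$. Then $(n-2)(a-4)=8$, which forces $n=3$ and $a=12$. In particular, triangles are the only odd tiles.

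A $3$--valent vertex with three even tiles has type $(4,6,12)$, $(4,8,8)$ or $(6,6,6)$. Any other has type $(3,a,b)$ with $1/a+1/b=1/6$, so $a,b>6$. If $(a,b)\neq(12,12)$, then neither $a$ nor $b$ is $12$, so the $a$--gon and the $b$--gon have only $3$--valent vertices. These include all three vertices of the triangle, and the previous paragraph gives $a=b=12$, a contradiction.

Part (ii): By \eqref{eq:types} it suffices to exclude a dodecagon $D$. Each vertex of $D$ would meet two triangles and a square, so some triangle $t$ shares an edge with $D$. The other two neighbors of $t$ touch $D$, so each is a triangle or a square. Three triangles never meet at a vertex, so one of them is a square $s$. Label the vertices of $s$ in order $v,p,w,p'$, with $v\in D$ and $p\in t$. The tiles around $v$ are $D,t,s,t'$, where $t'$ is a triangle that shares an edge with $D$ and contains $p'$.

At $p$ we find $s$, $t$, and the remaining neighbor of $t$, with total angle at most $240^\circ$. Hence the fourth tile at $p$, which lies across $pw$ from $s$, has angles at least $120^\circ$. Using $t'$, the same holds for the tile across $p'w$. These two tiles and $s$ fill at least $330^\circ$ at $w$, leaving no room for a fourth tile.
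\end{proof}

For $n\geq3$, the \emph{regular ideal bipyramid} $B_n$ is the convex hull, in the ball model of $\HH^3$, of the two poles and $n$ equally spaced points on the equator of the sphere at infinity. Write $\vtet$ and $\voct$ for the volumes of the regular ideal tetrahedron and octahedron. As in \cite{CKP}, set $v_{16}=\vol(B_8)$ and $v_{24}=\vol(B_{12})$.

We can now state the theorem, which is \cite[Theorem~3.5]{CKP}.

\begin{theorem}\label{Thm:main}
Let $L$ be a semi-regular link in $T^2\times I$, with complement $M$. Let $N_n$ be the number of $n$--gons of $T_L$.
\begin{enumerate}
\item $M$ has a complete hyperbolic metric in which it decomposes into regular ideal bipyramids, one copy of $B_n$ for each $n$--gon of $T_L$.
\item If $T_L$ is $4$--valent, then
\[ \vol(M)=10N_6\,\vtet+N_4\,\voct . \]
\item Whether or not $T_L$ has $3$--valent vertices,
\[ \vol(M)=(2N_3+6N_6)\,\vtet+N_4\,\voct+N_8\,v_{16}+N_{12}\,v_{24}. \]
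\end{enumerate}
\end{theorem}

Recall that any bijection between the vertices of two hyperbolic ideal triangles is induced by a unique isometry. An ideal triangle has exactly one triple of pairwise tangent horodisks centered at its vertices. We call these horodisks \emph{standard}, and we call the point of tangency on a side its \emph{midpoint}. For the triangle with vertices $0,1,\infty$, they are bounded by the line at height $1$ and two circles of diameter $1$. Thus each standard horocycle crosses the triangle in an arc of length $1$.

\begin{lemma}\label{Lem:mirror}
Let $n\geq3$.
\begin{enumerate}
\item At each vertex of $B_n$ there is a horoball that restricts to the standard horodisk on every face at that vertex. In particular, the two faces along an edge assign it the same midpoint.
\item The dihedral angles of $B_n$ are $\theta_n$ at the vertical edges and $\pi-\theta_n$ at the equatorial edges.
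\end{enumerate}
\end{lemma}

\begin{proof}
Each edge lies in a plane of symmetry of $B_n$, either the equatorial plane or a plane through both apexes. Reflection in this plane fixes the edge pointwise, so it preserves every horoball centered at an end of the edge. It also exchanges the two adjacent faces, together with their standard horodisks. Therefore a horoball that is standard on one face is standard on the next face around its center. This proves (1).

The faces at a vertex cut out of the corresponding horosphere a convex Euclidean polygon. Its angles are the dihedral angles, and by (1) its sides all have length $1$. At an apex it is an $n$--gon with equal angles, by rotational symmetry, so the vertical edges have angle $\theta_n$. At an equatorial vertex it has four sides, so it is a rhombus. Vertical and equatorial edges alternate around this vertex, and consecutive angles of a rhombus sum to $\pi$. This proves (2).
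\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
We put a metric on the decomposition of Lemma~\ref{Lem:bigons}, one dimension at a time. On each edge, choose a coordinate identifying it with $\R$. Identify each triangle with a hyperbolic ideal triangle so that, on each side, this coordinate is signed distance from the midpoint. Now map each face of an $n$--bipyramid isometrically to the corresponding face of $B_n$. By Lemma~\ref{Lem:mirror}(1) these maps agree along the edges, and we extend them over the interior by coning.

Thus $M$ is a union of regular ideal bipyramids glued by isometries of their faces. Every gluing respects the edge coordinates, so there is no shearing along any edge. The metric is therefore hyperbolic everywhere if the dihedral angles around each edge sum to $2\pi$.

Consider a vertex of $T_L$ whose faces have $n_1,\dots,n_k$ sides. By Theorem~\ref{Thm:prisms}, Lemma~\ref{Lem:mirror}(2) and \eqref{eq:flat}, these faces contribute
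\[
\sum_{i=1}^k\theta_{n_i}=2\pi\ \text{ to each ray},
\qquad
\sum_{i=1}^k(\pi-\theta_{n_i})=(k-2)\pi\ \text{ to the crossing arc}.
\]
If $k=4$, the second sum is $2\pi$. If $k=3$, it is $\pi$, and the crossing arc is merged with the one at the other end of its bigon, which also receives $\pi$. So every edge has total angle $2\pi$.

For completeness, shrink all the horoballs of Lemma~\ref{Lem:mirror}(1) by the same distance. Take this distance so large that, in each of the finitely many bipyramids, the horoballs are disjoint and meet only the faces at their centers. For a point $x$ in one of them, let $h(x)$ be its distance to the bounding horosphere. Put $h(x)=0$ elsewhere. On a face, $h$ is determined by the standard horodisks of that face, so $h$ is well defined on $M$. It is $1$--Lipschitz, and each set $\{h\leq c\}$ is a finite union of compact truncated bipyramids. Hence closed bounded subsets of $M$ are compact. This proves (1).

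To compute volumes, note that $B_4$ is the regular ideal octahedron. In the upper half-space model, with one apex of $B_n$ at $\infty$, the equatorial vertices form a regular Euclidean $n$--gon and the other apex is its center. The ideal tetrahedron spanned by $\infty$ and an equilateral triangle is regular. So the equatorial plane cuts $B_3$ into two regular tetrahedra, and $B_6$ is the union of six regular tetrahedra around its axis. Part (3) now follows from (1) and Lemma~\ref{Lem:tiles}(i).

If $T_L$ is $4$--valent, Lemma~\ref{Lem:tiles}(ii) gives $N_8=N_{12}=0$. Counting corners, it also gives $3N_3=6N_6$. Substituting in (3) proves (2).
\end{proof}

The same horoballs display the cusps; compare \cite[Corollary~3.10]{CKP}.

\begin{corollary}
Up to scale, the cusps at the two ends of $T^2\times I$ have as cross-section the flat torus in which the faces of $T_L$ are regular polygons. The cusps of $L$ are tiled by rhombi, and each $n$--gon of $T_L$ contributes $n$ rhombi with angles $2\pi/n$ and $\theta_n$.
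\end{corollary}

\begin{proof}
A positive level set of $h$ is a union of cusp cross-sections, tiled by scaled copies of the polygons in the proof of Lemma~\ref{Lem:mirror}. At each end of $T^2\times I$, the polygons at the apexes are adjacent exactly as the faces of $T_L$ are. The rhombi at the equatorial vertices tile the remaining cusps.
\end{proof}

\end{document}
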